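# Gaussian Perturbations Are Universal for Concentrated Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adding Gaussian noise to summaries of bounded sensitivity yields concentrated differential privacy (zCDP), in function spaces as well as in finite dimensions. We prove a converse. Every $\rho$-zCDP mechanism on $n$ records can be reproduced, up to any fixed error in total variation, by adaptively chosen Gaussian perturbations whose total privacy cost is $O(\rho\log n+(\rho\log n)^{2/3})$. The bound does not depend on the space of records or the space of outputs. The mechanism needs to be private only on a subset of the datasets, while its reproduction is private on all of them. This gives an extension theorem for concentrated privacy, and we show that its cost is optimal up to a logarithm, including the exponent $2/3$. We also show that a single perturbation can be polynomially more expensive, and that no converse with a constant factor exists. As an application, we privately release the mean of curves that must first be registered.

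## 1 Introduction

Many studies now record an entire curve, image or trajectory for each participant, and the quantities to be published are often functions themselves. Formal privacy is difficult in this setting. Most general purpose methods pay for the size of the space of records or of the space of outputs, and in *functional data analysis* both spaces are infinite-dimensional.

Gaussian noise is the main exception. Hall, Rinaldo and Wasserman [15] and Mirshani, Reimherr and Slavković [21] showed that a function valued summary can be protected by adding a Gaussian process. The cost depends on one number, the global sensitivity of the summary in the Cameron–Martin norm of the noise. This leaves two basic questions. Is anything lost by using only Gaussian perturbations? And what can be done with a summary, typically a nonlinear one, that is stable on the datasets one expects to see but not on all datasets?

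**Related Work:** An adaptive sequence of Gaussian perturbations satisfies concentrated differential privacy [6, 10] and Gaussian differential privacy [9]. The reverse direction has been studied for one task. Steinke [23] asked whether Gaussian perturbations can replace the exponential mechanism for selecting among finitely many candidates. Leeman and Manurangsi [17] matched its error up to a power of an iterated logarithm of the number of candidates, and asked about infinite output spaces. See also [2].

On the second question, Borgs, Chayes, Smith and Zadik [5] proved that a mechanism with pure $\epsilon$-differential privacy on a subset of the datasets extends to all datasets at cost $2\epsilon$. Their proof extends the log-density one output at a time. It needs bounded likelihood ratios, which Gaussian noise does not have. One can instead extend the summary itself. This works for real valued summaries [3], but vector valued extensions need not preserve the sensitivity [22]. Ghazi et al. [13] handle mechanisms that are stable under deletions by first testing for stability, which gives $(\epsilon,\delta)$-differential privacy but not concentrated privacy. Related methods for black-box statistics appear in [1, 8, 19].

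**Our Contribution:** We show that every concentrated private mechanism is, up to a small error in total variation, a function of adaptively chosen Gaussian perturbations (Theorem 3.2). At any fixed privacy level and error, the cost grows by a factor $O(\log n)$, whatever the records and outputs are. Gaussian perturbations always satisfy concentrated privacy, so this is essentially the largest class of mechanisms for which such a statement could hold.

The same theorem answers the second question, because the mechanism only has to be private on a subset. We prove that the optimal cost of extending a $\rho$-zCDP mechanism from a subset is $\rho+\rho^{2/3}$, up to a factor $\log n$ (Theorem 3.3). In particular, the constant factor extension theorem of [5] has no analogue for concentrated privacy.

Two further results show what the converse requires. One perturbation can cost $\sqrt n$ where several cost $\log n$ (Theorem 3.1). There are also mechanisms, private on all datasets, for which any sequence of Gaussian perturbations loses a factor $\sqrt{\log n}$ (Theorem 3.4).

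Our construction borrows several ideas. Candidates are drawn from the Poisson representation of Li and El Gamal [18]; shared randomness of this kind has been used for privacy in [7, 20]. Querying the difference between the best scores in two halves of a list is from [23], and the value of a large gap between scores was observed in [17]. The use of deletions and a union bound over them follows [13], and our Lemma A.1 is a variant of the filters in [8, 19]. The new step is to let each round of noisy answers lower the sensitivity of the next round, at a rate that keeps pace with the quadratic growth of concentrated privacy for groups.

**Organization:** Section 2 gives background. Section 3 contains the main results. Section 4 applies them to registered mean functions, and Section 5 lists what remains open. All proofs are in the Supplemental Material.

## 2 Background

We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$. Logarithms are natural unless a base is shown.

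### 2.1 Differential Privacy

Let $\mathbb D$ be an arbitrary set of records and let $\mathcal D=\mathbb D^n$, with $n\ge2$, be the set of datasets. Let $d(D,D')$ be the number of positions at which $D$ and $D'$ differ. We call them *neighbors* if $d(D,D')=1$. A *mechanism* on a nonempty set $\mathcal G\subset\mathcal D$ is a family $\{P_D:D\in\mathcal G\}$ of probability measures on a measurable space $\Omega$. For $\alpha>1$ the Rényi divergence is
$$
\mathrm R_\alpha(P\|Q)=\frac1{\alpha-1}\log\int\Big(\frac{dP}{dQ}\Big)^{\alpha}dQ ,
$$
and it is infinite unless $P\ll Q$.

**Definition 2.1.** A mechanism is *$\rho$-zCDP on $\mathcal G$* if
$$
\mathrm R_\alpha(P_D\|P_{D'})\le\alpha\rho\, d(D,D')^2\qquad\text{for all } D,D'\in\mathcal G,\ \alpha>1 .
$$

When $\mathcal G=\mathcal D$ it suffices to check neighbors, by group privacy [6], and this is the usual definition. For a subset all distances must be included, since $\mathcal G$ may contain no neighbors.

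A mechanism on $\mathcal D$ is *$\mu$-GDP* if, for all neighbors, testing $P_D$ against $P_{D'}$ is at least as hard as testing $\mathcal N(0,1)$ against $\mathcal N(\mu,1)$ [9]. This implies $(\mu^2/2)$-zCDP, and hence $(\epsilon,\delta)$-differential privacy for every $\delta\in(0,1)$ with $\epsilon=\mu^2/2+\mu\sqrt{2\log(1/\delta)}$ [6]. These notions are preserved by post-processing. An adaptive composition of $\mu_t$-GDP mechanisms is $(\sum_t\mu_t^2)^{1/2}$-GDP [9].

### 2.2 Functional Data Analysis

Let $Z$ be a centered Gaussian element of a separable Banach space $\mathbb B$, with Cameron–Martin space $\mathcal H$. If $\theta-\theta'\in\mathcal H$, the Cameron–Martin theorem [4] gives
$$
\mathrm R_\alpha(\theta+\sigma Z\,\|\,\theta'+\sigma Z)=\frac{\alpha\|\theta-\theta'\|_{\mathcal H}^2}{2\sigma^2}. \tag{1}
$$
In an orthonormal basis of $\mathcal H$, the coordinates of $Z$ are independent standard normal variables. Releasing $\theta_D+\sigma Z$ with $\theta_D\in\mathcal H$, as in [15, 21], is therefore the same as adding independent standard normals to a summary with values in $\ell^2$. We work in these coordinates. The *sensitivity* of $\theta:\mathcal D\to\ell^2$ is the supremum of $\|\theta_D-\theta_{D'}\|$ over all neighbors.

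## 3 Privacy from Gaussian Perturbations Alone

We allow the perturbation of Section 2.2 to be used several times.

**Definition 3.1.** A *Gaussian scheme* first draws a random seed that does not depend on the data. In rounds $t=1,\dots,T$ it releases
$$
Y_t=\theta^t_D+Z_t ,
$$
where $Z_t$ is a fresh sequence of independent standard normals. The summary $\theta^t:\mathcal D\to\ell^2$ may depend measurably on the seed and on $Y_1,\dots,Y_{t-1}$, but its sensitivity is always at most a fixed number $\Delta_t$. The output is a measurable function of the seed and of $Y_1,\dots,Y_T$. The *cost* of the scheme is $\sum_t\Delta_t^2$.

A scheme of cost $\mu^2$ is $\mu$-GDP on all of $\mathcal D$, even if the seed and every $Y_t$ are published.

**Definition 3.2.** A mechanism $\{M_D\}$ on $\mathcal D$ *reproduces* a mechanism $\{P_D\}$ on $\mathcal G$ *within $\beta$* if the total variation distance between $M_D$ and $P_D$ is at most $\beta$ for every $D\in\mathcal G$.

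We first record that one round is not enough, no matter how the summary and the noise covariance are chosen.

**Theorem 3.1.** *For every large perfect square $n$ there are a set $\mathcal G$ and a mechanism that is $16$-zCDP on $\mathcal G$, such that any one-round Gaussian scheme reproducing it within $1/10$ has cost $\gtrsim\sqrt n$. There is also a mechanism that is $O(\log n)$-zCDP on all of $\mathcal D$ for which the same holds with $1/20$ in place of $1/10$.*

### 3.1 Reproducing an Arbitrary Mechanism

The following is our main result.

**Theorem 3.2.** *Let $\rho>0$ and $0<\beta\le1/2$, and put $L=\log(n/\beta)$. Any mechanism that is $\rho$-zCDP on a set $\mathcal G\subset\mathcal D$, with values in any measurable space, is reproduced within $\beta$ by a Gaussian scheme of cost*
$$
\mu^2\lesssim\big\{\rho L+(\rho L)^{2/3}\big\}\log(1/\beta).
$$
*The scheme has $O(\log(n+\rho+L))$ rounds, and each round releases a finite-dimensional vector.*

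Thus, for fixed $\beta$ and $\rho\ge1/\log n$, the cost is $O(\rho\log n)$.

Here is the idea. The seed contains an infinite list of candidate outputs, and the dataset singles out one of them with law $P_D$. The scheme learns a random label of that candidate a few bits at a time. Erasing any $r$ records changes the log-likelihood of a typical candidate by at most about
$$
\psi(r)=\rho r^2+r^{3/2}\sqrt{\rho L}.
$$
This is where the dimension disappears: there are at most $n^r$ ways to erase $r$ records, however many ways there are to replace them.

Once $k\approx\psi(r)$ bits are known, the candidate is so far ahead of the others with the same bits that $r$ erasures cannot displace it. The next $k$ bits then have sensitivity $1/r$, and they cost
$$
k/r^2\approx\rho+\sqrt{\rho L/r}.
$$
We double $k$ in every round until $r=n$. The first term sums to $\rho\log n$. When $\rho L\le1$, the second is dominated by the first round, where $k=1$ and $r\approx(\rho L)^{-1/3}$.

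### 3.2 Extending a Mechanism from a Subset

A Gaussian scheme is private everywhere, so Theorem 3.2 is also an extension theorem. Its cost cannot be improved by more than a logarithm, even by extensions that are not Gaussian schemes.

**Theorem 3.3.** *Let $\rho>0$ and $n\ge\max\{16,(8/\rho)^{2/3}\}$. There are a finite set $\mathbb D$, a set $\mathcal G\subset\mathbb D^n$ and a mechanism of the form $\theta_D+Z$ that is $\rho$-zCDP on $\mathcal G$, with the following property. If a mechanism is $\rho'$-zCDP on all of $\mathcal D$ and reproduces it within $1/10$, then*
$$
\rho'\gtrsim\rho+\rho^{2/3}.
$$

For additive noise, the extension theorem says that global sensitivity can be replaced by sensitivity on any set of datasets.

**Corollary 3.1.** *Let $Z$, $\mathbb B$ and $\mathcal H$ be as in Section 2.2. Suppose that $\theta:\mathcal G\to\mathbb B$ satisfies $\|\theta_D-\theta_{D'}\|_{\mathcal H}\le\Delta_{\mathcal G}\,d(D,D')$ on $\mathcal G$, where $\Delta_{\mathcal G}>0$. Given $\mu>0$ and $0<\beta\le1/2$, put $\kappa=\log(1/\beta)/\mu^2$ and*
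$$
\sigma^2=c_1\,\Delta_{\mathcal G}^2\,\log(n/\beta)\max\{\kappa,\kappa^{3/2}\}, \tag{2}
$$
*where $c_1$ is a large absolute constant. Then some $\mu$-GDP mechanism on $\mathcal D$ reproduces $\theta_D+\sigma Z$ within $\beta$.*

In [21] the summary must lie in the Cameron–Martin space for every dataset. Here it need not even be defined outside $\mathcal G$.

### 3.3 No Constant Factor Is Possible

The obstruction in Theorem 3.3 comes from the subset $\mathcal G$. One might hope that a mechanism which is private everywhere can be reproduced at a constant multiple of its own cost. This is false.

**Theorem 3.4.** *For infinitely many $n$ there are $\mu_0>0$ and a $\mu_0$-GDP mechanism on all of $\{0,1\}^n$ such that any Gaussian scheme reproducing it within $1/10$, with any number of rounds, has cost $\gtrsim\mu_0^2\sqrt{\log n}$.*

The mechanism has a functional interpretation. It adds Gaussian noise to the Fourier coefficients of a periodic curve that the data determine only up to a time shift, and it releases the result up to a time shift. The proof shows that no stable choice of the shift can be made, even adaptively.

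## 4 Privacy for Registered Mean Functions

Curves are often aligned before they are averaged. Let $\mathbb D$ be the ball of radius $\tau$ in a separable Hilbert space $\mathbb H$, and let $Z$ have covariance operator $C$. Let $G$ be a finite group of linear isometries of $\mathbb H$ that commute with $C$. An example is a grid of time shifts of periodic curves, with stationary noise.

Call $D=(x_1,\dots,x_n)$ *registrable* if there are $g_1,\dots,g_n\in G$ such that
$$
\|g_ix_i-g_jx_j\|<\|g\,g_ix_i-g_jx_j\|\qquad\text{for all } i\ne j \text{ and all } g\in G\setminus\{1\}.
$$
In words, the best pairwise alignments are unique and agree with each other. For such a dataset, the penalized estimate of [21] with penalty $\phi>0$, applied to the aligned curves, is
$$
\hat m_D=C(C+\phi I)^{-1}\frac1n\sum_{i=1}^ng_ix_i .
$$
It is defined only for registrable datasets, and only up to the action of $G$, so the usual sensitivity analysis does not apply.

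**Theorem 4.1.** *Let $\sigma$ be given by (2) with $\Delta_{\mathcal G}^2=\tau^2/(n^2\phi)$. There is a $\mu$-GDP mechanism on all of $\mathcal D$ whose output, for every registrable $D$, is within total variation $\beta$ of $g(\hat m_D+\sigma Z)$, where $g$ is uniform on $G$ and independent of $Z$.*

The quantity $\tau^2/(n^2\phi)$ is the squared sensitivity bound of [21] for curves that need no alignment. For fixed $\mu$ and $\beta$, registration therefore increases the noise variance by a factor $O(\log n)$, whatever the size of $G$.

## 5 Conclusions

At any fixed privacy level, concentrated differential privacy and adaptive Gaussian perturbation have the same power, up to a factor $\log n$ in cost. At the same price, privacy only has to be verified on the datasets of interest. Neither statement involves a dimension, so both apply directly to functional data.

Three questions remain open. First, our scheme examines every subset of the records, so it is not computationally efficient. Second, the exponent $2/3$ is optimal for mechanisms given on a subset, but we do not know whether it is needed for mechanisms that are private everywhere. Third, the example in Theorem 3.4 has $\mu_0$ polynomially small in $n$, and we do not know whether a logarithm is necessary when $\rho$ is constant.

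---

# Supplemental Material

## A Proofs

### A.1 Proof of Theorem 3.2

A *partial dataset* is an element $S$ of $(\mathbb D\cup\{*\})^n$, where $*$ marks an erased record. Let $r(S)$ be the number of erased records. Write $S'\preceq S$ if $S'$ is obtained from $S$ by erasing zero or more records, and $S'\prec S$ if also $S'\ne S$. Let $S_0$ be the partial dataset with every record erased.

The first lemma turns stability under erasures into a global sensitivity bound.

**Lemma A.1.** *Let $f$ be a real function of partial datasets and let $a>0$. Define*
$$
\bar f(S)=\max_{S'\preceq S}\{f(S')-a\,r(S')\},\qquad \hat f(D)=\min_{S\preceq D}\{\bar f(S)+2a\,r(S)\}.
$$
*Then $\hat f$ has sensitivity at most $2a$ on $\mathcal D$. If $|f(S)-f(D)|\le a\,r(S)$ for all $S\preceq D$, then $\hat f(D)=f(D)$.*

*Proof.* Let $D$ and $D'$ differ at position $i$, and let $S$ attain the minimum for $D$. Erase position $i$ in $S$ to obtain $S'$. Then $S'\preceq D'$, $\bar f(S')\le\bar f(S)$ and $r(S')\le r(S)+1$. Hence $\hat f(D')\le\hat f(D)+2a$, and the first claim follows by symmetry.

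Under the hypothesis of the second claim, $\bar f(D)=f(D)$, and $\bar f(S)\ge f(S)-a\,r(S)\ge f(D)-2a\,r(S)$ for every $S\preceq D$. So the minimum equals $f(D)$. ∎

Fix $D_0\in\mathcal G$ and put $Q=P_{D_0}$. For each partial dataset $S$ choose some $D'\in\mathcal G$ with $S\preceq D'$ and put $Q_S=P_{D'}$. If there is no such $D'$, or if $S=S_0$, put $Q_S=Q$. Note that $Q_D=P_D$ for $D\in\mathcal G$. All these measures are mutually absolutely continuous, so we may fix densities $q_S=dQ_S/dQ$ with values in $(0,\infty)$, with $q_{S_0}=1$. Set
$$
R=\lceil20\log(2/\beta)\rceil,\qquad \eta=\frac\beta{8R},\qquad \ell=\log\frac{8n}\eta,\qquad \psi(r)=\rho r^2+2r^{3/2}\sqrt{\rho\ell}.
$$
Then $R\lesssim\log(1/\beta)$ and $\ell\lesssim L$.

**Lemma A.2.** *Let $D\in\mathcal G$, and for $S\prec D$ let $B_S=\{y:|\log(q_D(y)/q_S(y))|>\psi(r(S))\}$. Then the function*
$$
w=\sum_{S\prec D}(q_D+q_S)\,1_{B_S}
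$$
*satisfies $\int w\,dQ\le\eta$.*

*Proof.* Let $r=r(S)$. The measure $Q_S$ belongs to a dataset in $\mathcal G$ at distance at most $r$ from $D$. By Definition 2.1,
$$
\int(q_D/q_S)^\lambda\,dQ_D\le e^{\lambda(\lambda+1)\rho r^2}\qquad(\lambda>0).
$$
Markov's inequality with $\lambda=\sqrt{\ell/(\rho r)}$ shows that the set where $\log(q_D/q_S)>\psi(r)$ has $Q_D$-measure at most $e^{-r\ell}$. On that set $q_S<q_D$, so its $Q_S$-measure is no larger. The same holds with $D$ and $S$ exchanged. Thus $Q_D(B_S)+Q_S(B_S)\le4e^{-r\ell}$. There are at most $n^r$ choices of $S$ with $r(S)=r$, so
$$
\int w\,dQ\le4\sum_{r\ge1}(\eta/8)^r\le\eta. \qquad∎
$$

**Step 1: The scheme.** Let $k_j=2^{j-1}$, and let $J$ be the least positive integer with $k_J\ge\max\{\psi(n),\log(1/\eta)\}$. Then $J=O(\log(n+\rho+L))$. For $1\le j\le J$ and $s>0$ put
$$
h_j(s)=\min\Big\{1,\Big(1-\frac{\log s}{k_j}\Big)_+\Big\},\qquad a_j=\max_{1\le r\le n}\frac2r\min\Big\{1,\frac{\psi(r)}{k_j}\Big\}.
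$$
The function $h_j$ equals $1$ for $s\le1$ and $0$ for $s\ge e^{k_j}$, and it is $(1/k_j)$-Lipschitz in $\log s$.

We describe one *trial*. Its seed is a Poisson process $\{(y_i,t_i)\}$ on $\Omega\times(0,\infty)$ with intensity $Q\otimes dt$, together with independent uniform signs $\xi_{ijl}$ for each point $i$, each $j\le J$ and each $l\le32k_j$. The *score* of point $i$ at $S$ is
$$
s_i(S)=t_i/q_S(y_i).
$$
Let $A_0$ be the set of all points. In round $j$, for $l=1,\dots,32k_j$, define
$$
f_{jl}(S)=\sup_{i\in A_{j-1}:\ \xi_{ijl}=1}h_j(s_i(S))-\sup_{i\in A_{j-1}:\ \xi_{ijl}=-1}h_j(s_i(S)),
$$
where an empty supremum is $0$. Form $\hat f_{jl}$ by Lemma A.1 with $a=a_j$, and release
$$
Y_{jl}=2\hat f_{jl}(D)+Z_{jl}.
$$
Let $A_j$ consist of those $i\in A_{j-1}$ for which $\xi_{ijl}$ equals the sign of $Y_{jl}$ for at least three quarters of the indices $l$. After round $J$ form
$$
\Lambda=\{i\in A_J:t_i\le e^{2k_J}\}.
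$$
If $\Lambda$ has exactly one element $i$, the trial succeeds and returns $y_i$. Otherwise it fails.

The scheme runs $R$ independent trials in parallel. It outputs the value of the first one that succeeds, or a fixed element of $\Omega$ if all fail. For each $D$, only countable suprema and finite maxima and minima are involved, so all these operations are measurable.

**Step 2: The cost.** By Lemma A.1, each $2\hat f_{jl}$ has sensitivity at most $4a_j$, for every seed and every history. The cost is therefore at most $512R\sum_jk_ja_j^2$. Splitting $\psi$ into its two terms gives $a_j\le2(b_j+b_j')$, where
$$
b_j=\max_{1\le r\le n}\min\Big\{\frac1r,\frac{\rho r}{k_j}\Big\}\le\min\Big\{1,\sqrt{\frac\rho{k_j}},\frac{\rho n}{k_j}\Big\},
$$
$$
b_j'=\max_{1\le r\le n}\min\Big\{\frac1r,\frac{2\sqrt{\rho\ell r}}{k_j}\Big\}\le\Big(\frac{2\sqrt{\rho\ell}}{k_j}\Big)^{2/3}.
$$
Here we used $\min\{x,y\}\le\sqrt{xy}$ and $\min\{x,y\}\le x^{1/3}y^{2/3}$. Summing separately over $k_j\le\rho$, $\rho<k_j\le\rho n^2$ and $k_j>\rho n^2$ gives
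$$
\sum_jk_jb_j^2\le\sum_j\min\{k_j,\rho,\rho^2n^2/k_j\}\le\rho\,(2\log_2n+5).
$$
Also,
$$
\sum_jk_jb_j'^2\le(4\rho\ell)^{2/3}\sum_jk_j^{-1/3}\le5(4\rho\ell)^{2/3}.
$$
This proves the bound on the cost.

**Step 3: An ideal trial has the right law.** From now on fix $D\in\mathcal G$ and write $s_i=s_i(D)$. The *ideal trial* uses the same seed and noise as the real one, with two changes. It uses $f_{jl}(D)$ in place of $\hat f_{jl}(D)$, and it replaces $\Lambda$ by
$$
\Lambda^\circ=\{i\in A_J:s_i\le e^{k_J}\}.
$$
In Steps 3 and 4, $A_j$ refers to the ideal trial.

By the mapping theorem for Poisson processes, $\{(y_i,s_i)\}$ is a Poisson process with intensity $P_D\otimes ds$. If the points are listed in increasing order of $s_i$, the $y_i$ are therefore independent with law $P_D$, and independent of the scores, signs and noise. The ideal trial chooses its point using only the scores, signs and noise. Conditionally on success, its output thus has law exactly $P_D$.

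We will use the following fact several times.

$(\ast)$ *Conditionally on all the pairs $(y_i,t_i)$, a point with $s_i\ge e^{k_j}$ belongs to $A_j$ with probability at most $e^{-4k_j}$.*

Indeed, such a point has $h_j(s_i)=0$, so its signs for round $j$ are independent of the releases in that round. Its number of agreements is binomial with parameters $32k_j$ and $1/2$, and Hoeffding's inequality gives $(\ast)$.

We now bound the probability of success. With probability $e^{-e}$ there is exactly one point with $s_i\le e$, and that point has $s_i\le1$. Condition on this event and call that point $i^*$. Consider two bad events.

1. For some $1\le j<J$, the set $A_j$ contains a point with $e^{k_j}<s_i\le e^{k_{j+1}}$. By $(\ast)$ and $k_{j+1}=2k_j$, this has probability at most $\sum_je^{-2k_j}<0.155$.
2. For some $j$, we have $\xi_{i^*jl}Z_{jl}\le-2$ for more than a quarter of the indices $l$. Each such inequality has probability less than $0.023$. By Hoeffding's inequality, this event has probability at most $\sum_je^{-3k_j}<0.053$.

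Suppose neither occurs. By induction on $j$, the point $i^*$ is the only element of $A_{j-1}$ with $s_i\le e^{k_j}$. Hence $f_{jl}(D)=\xi_{i^*jl}$ and $i^*\in A_j$. It follows that $\Lambda^\circ=\{i^*\}$. The ideal trial thus succeeds with probability at least $0.79\,e^{-e}>1/20$.

**Step 4: The real trial follows the ideal one.** Let $w$ be as in Lemma A.2. Call a point *$j$-exceptional* if $t_i\le e^{k_j}w(y_i)$. The expected number of such points is at most $e^{k_j}\eta$. Let $E$ be the event that, for every $j\le J$, the set $A_{j-1}$ contains no $j$-exceptional point.

If $E$ fails, then some point $i$ lies in $A_{j-1}$, where $j$ is the least index for which $i$ is $j$-exceptional. For this point $w(y_i)>0$, and so $w(y_i)\ge q_D(y_i)$. If $j\ge2$, minimality gives $t_i>e^{k_{j-1}}w(y_i)$, and hence $s_i>e^{k_{j-1}}$. By $(\ast)$,
$$
P(E^c)\le\eta\Big(e+\sum_{j\ge2}e^{k_j-4k_{j-1}}\Big)\le3\eta .
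$$

Suppose $E$ holds, and take $i\in A_{j-1}$ and $S\prec D$. If $y_i\in B_S$, then $t_i>e^{k_j}(q_D+q_S)(y_i)$, so $h_j$ vanishes at both $s_i(S)$ and $s_i(D)$. If $y_i\notin B_S$, the logarithms of these two scores differ by at most $\psi(r(S))$. In both cases
$$
|h_j(s_i(S))-h_j(s_i(D))|\le\min\{1,\psi(r(S))/k_j\}.
$$
Therefore $|f_{jl}(S)-f_{jl}(D)|\le a_j\,r(S)$, and Lemma A.1 gives $\hat f_{jl}(D)=f_{jl}(D)$. By induction on $j$, the real and ideal trials make the same releases and have the same sets $A_j$.

It remains to compare the final lists on $E$. A point of $\Lambda^\circ$ has $t_i\le e^{k_J}q_D(y_i)$ and is not $J$-exceptional, so $w(y_i)=0$. In particular $y_i\notin B_{S_0}$, which gives $q_D(y_i)\le e^{\psi(n)}\le e^{k_J}$. Hence $\Lambda^\circ\subset\Lambda$. A point of $\Lambda\setminus\Lambda^\circ$ lies in $A_J$ and has $t_i\le e^{2k_J}$ and $s_i>e^{k_J}$. By $(\ast)$, such a point exists with probability at most $e^{-2k_J}\le\eta$. The two trials therefore have the same result with probability at least $1-4\eta$.

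**Step 5: Conclusion.** All $R$ real trials agree with their ideal versions except with probability $4\eta R=\beta/2$. All ideal trials fail with probability at most $(19/20)^R\le\beta/2$. Conditionally on some ideal trial succeeding, the first successful one has law $P_D$. The total variation distance is thus at most $\beta$. ∎

### A.2 Proofs of Corollary 3.1 and Theorem 4.1

*Proof of Corollary 3.1.* By (1), the mechanism $\theta_D+\sigma Z$ is $\rho$-zCDP on $\mathcal G$ with $\rho=\Delta_{\mathcal G}^2/(2\sigma^2)$. By (2), $\rho L=\min\{\kappa^{-1},\kappa^{-3/2}\}/(2c_1)$. For large $c_1$, the cost in Theorem 3.2 is at most $\log(1/\beta)/\kappa=\mu^2$. ∎

*Proof of Theorem 4.1.* Let $\mathcal G$ be the set of registrable datasets, which we may assume is nonempty. Multiplying all the $g_i$ on the left by one element of $G$ preserves the defining inequalities. So we may take $g_j=1$ for any chosen $j$. Each other $g_i$ is then the unique minimizer of $g\mapsto\|gx_i-x_j\|$. Since $G$ commutes with $C$, it preserves the law of $Z$. The law $P_D$ of $g(\hat m_D+\sigma Z)$ therefore does not depend on the choice of the $g_i$.

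If $D,D'\in\mathcal G$ agree at a position $j$, take $g_j=1$ for both. The alignments then agree at every position where the records agree, so the aligned averages differ by at most $2\tau\,d(D,D')/n$. If the datasets agree nowhere, this bound is trivial. Since $\lambda/(\lambda+\phi)^2\le1/(4\phi)$ for every eigenvalue $\lambda$ of $C$,
$$
\|C(C+\phi I)^{-1}v\|_{\mathcal H}^2\le\|v\|^2/(4\phi).
$$
By (1) and post-processing, $\{P_D\}$ is $\rho$-zCDP on $\mathcal G$ with $\rho=\tau^2/(2n^2\phi\sigma^2)$. Conclude as in the previous proof. ∎

### A.3 Proof of Theorem 3.1

Let $n=r^2$, choose a prime $q\in[e^r,2e^r]$, and let $\mathbb D=\mathbb F_q$. Let $\mathcal G$ be the Reed–Solomon code formed by the values, at $n$ distinct points, of the polynomials of degree at most $n-r$. Distinct codewords are at distance at least $r$. Every choice of the first $n-r+1$ records extends to exactly one codeword.

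Let $e_x$, $x\in\mathbb F_q$, be the standard basis of $\mathbb R^q$. The mechanism adds standard normal noise to $4\sqrt r\,(e_{x_1},\dots,e_{x_n})$. For codewords at distance $t\ge r$ the Rényi divergence is $16\alpha rt\le16\alpha t^2$, so the mechanism is $16$-zCDP on $\mathcal G$. Taking the largest coordinate in each block recovers $D$ except with probability $nqe^{-4r}\le1/10$.

Consider a one-round scheme of cost $\mu^2$ that reproduces this mechanism within $1/10$. Its output recovers each $D\in\mathcal G$ with probability at least $4/5$. Let $U$ be uniform on $\mathbb F_q^n$, and let $D$ be the codeword with the same first $n-r+1$ records. Then $D$ is uniform on $\mathcal G$ and $d(U,D)<r$.

Condition on the seed, and let $\theta$ be the summary used by the scheme. The Efron–Stein inequality [11] gives $\mathrm E\|\theta_U-\mathrm E\theta_U\|^2\le n\mu^2/2$. Hence
$$
\mathrm E\|\theta_D-\mathrm E\theta_U\|^2\le2r^2\mu^2+n\mu^2=3n\mu^2 .
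$$
The mutual information between $D$ and $\theta_D+Z$ is at most the average Kullback–Leibler divergence from the law of $\mathrm E\theta_U+Z$, which is at most $3n\mu^2/2$. Fano's inequality now gives
$$
\tfrac32n\mu^2\ge\tfrac45(n-r+1)\,r-\log2 ,
$$
so $\mu^2\gtrsim r=\sqrt n$.

For the second statement, apply Theorem 3.2 with $\beta=1/20$ to this mechanism. The result is $O(\log n)$-zCDP on $\mathcal D$, and anything that reproduces it within $1/20$ reproduces the original within $1/10$. ∎

### A.4 Proof of Theorem 3.3

Extra records can be held fixed, so it suffices to give an example with at most $n$ records.

First let $\rho<100$. We may assume that $n=\max\{16,\lceil(8/\rho)^{2/3}\rceil\}$. Let $\mathbb D=\{-1,1\}$, and let $\mathcal G$ be a maximal set whose points are at distances greater than $\sqrt n$ from each other. Put $P_D=\mathcal N(2D/\sqrt n,I_n)$. For points of $\mathcal G$ at distance $t$, the Rényi divergence is
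$$
8\alpha t/n\le8\alpha t^2/n^{3/2}\le\alpha\rho t^2 .
$$
So this mechanism is $\rho$-zCDP on $\mathcal G$.

Let $\{M_x\}$ be $\rho'$-zCDP on the whole cube and reproduce $\{P_D\}$ within $1/10$. Let $v_x\in L^2$ be the square root of the density of $M_x$ with respect to a common dominating measure. Then $\|v_x-v_{x'}\|$ is at least the total variation distance, and its square is at most the Kullback–Leibler divergence. In particular $\|v_x-v_{x'}\|^2\le\rho'$ for neighbors.

We use Enflo's inequality [12]. Write $\hat v_A$ for the Walsh coefficients of $x\mapsto v_x$, and $x^i$ for $x$ with its $i$th sign reversed. For uniform $x$,
$$
\mathrm E\|v_x-v_{-x}\|^2=4\sum_{|A|\text{ odd}}\|\hat v_A\|^2\le4\sum_A|A|\,\|\hat v_A\|^2=\sum_i\mathrm E\|v_x-v_{x^i}\|^2\le n\rho' .
$$
Choose $x$ with $\|v_x-v_{-x}\|^2\le n\rho'$. By maximality there are $D,D'\in\mathcal G$ within distance $\sqrt n$ of $x$ and $-x$ respectively. Then $\|v_D-v_{D'}\|\le3\sqrt{n\rho'}$.

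On the other hand, $d(D,D')\ge n-2\sqrt n\ge n/2$. The means of $P_D$ and $P_{D'}$ are thus at least $\sqrt8$ apart, and their total variation distance exceeds $0.8$. Hence $3\sqrt{n\rho'}\ge0.6$, and
$$
\rho'\ge\frac1{25n}\gtrsim\rho+\rho^{2/3}.
$$

Now let $\rho\ge100$. Let $\mathbb D=\{1,\dots,q\}$ with $q=\lceil e^{\rho/8}\rceil$, and add standard normal noise to $\sqrt\rho\,e_{x_1}$. This is $\rho$-zCDP, and it identifies $x_1$ except with probability $qe^{-\rho/4}\le1/10$. A $\rho'$-zCDP mechanism has mutual information at most $\rho'$ with a uniform $x_1$. Fano's inequality gives $\rho'\ge\frac45\log q-\log2\gtrsim\rho+\rho^{2/3}$. ∎

### A.5 Proof of Theorem 3.4

We use a flat torus with a large spectral gap. That such tori embed poorly in Hilbert space is due to Khot and Naor [16]. Throughout, $N$ is a large integer and limits are taken as $N\to\infty$.

**Step 1: The torus.** Let $\mathbb T=\mathbb R^N/\mathbb Z^N$, and write $|u|$ for the Euclidean distance from $u$ to $0$. Put
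$$
\chi(u)=(e^{2\pi iu_1},\dots,e^{2\pi iu_N})\in\mathbb C^N .
$$
Then $\|\chi(u)\|=\sqrt N$ and $\chi$ is $2\pi$-Lipschitz. Choose a prime $q\in[e^{N/10},2e^{N/10}]$. If $u$ is uniform on $\mathbb T$, or on its subgroup $q^{-1}\mathbb Z^N/\mathbb Z^N$, Hoeffding's inequality for $\sum_k\cos2\pi u_k$ gives
$$
P\big(\|\chi(u)-\chi(0)\|\le\sqrt N\big)\le e^{-N/8}. \tag{3}
$$

Let $\gamma=1/200$. We claim that some $z\in\mathbb Z_q^N$ has both of the following properties.

- (i) For $j=1,\dots,q-1$ we have $|jz/q|>\sqrt N/(2\pi)$.
- (ii) Every nonzero $\xi\in\mathbb Z^N$ with $\xi\cdot z\equiv0\pmod q$ has $|\xi|^2>\gamma N$.

Take $z$ uniform. By (3), property (i) fails with probability at most $qe^{-N/8}$. The number of $\xi$ with $|\xi|^2\le\gamma N$ is at most $e^{5\gamma N}(\sum_{k\in\mathbb Z}e^{-5k^2})^N\le e^{N/20}$. Each nonzero one is nonzero modulo $q$, so (ii) fails with probability at most $e^{N/20}/q$. Both bounds tend to zero, which proves the claim.

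Let $G\subset\mathbb T$ be the group generated by $z/q$. Let $M=\mathbb T/G$, with its quotient distance and uniform measure. The characters of $M$ are indexed by the $\xi$ with $\xi\cdot z\equiv0\pmod q$. By (ii), the spectral gap of its Laplacian is $\lambda_1\ge4\pi^2\gamma N$. The group $G$ acts isometrically on $\mathbb C^N$ through coordinatewise multiplication by $\chi(g)$. This is how time shifts by multiples of $1/q$ act on Fourier coefficients at the frequencies $z_1,\dots,z_N$.

**Lemma A.3.** *There are absolute constants $c_2,c_3>0$ such that the following holds for large $N$. If $F:M\to\ell^2$ is measurable and $\|F(u)-F(v)\|\le1+|u-v|$, then $f=\|F-\mathrm EF\|$ satisfies $\mathrm E(f^2-c_2)_+\le e^{-c_3\sqrt N}$.*

*Proof.* Let $u$ be uniform on $M$ and let $W\sim\mathcal N(0,I_N/N)$ be independent of $u$. By Fourier expansion and (ii),
$$
4\ge\mathrm E\|F(u+W)-F(u)\|^2=2\sum_\xi\big(1-e^{-2\pi^2|\xi|^2/N}\big)\|\hat F(\xi)\|^2\ge2\big(1-e^{-2\pi^2\gamma}\big)\mathrm Ef^2 .
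$$
So $\mathrm Ef^2\le25$. The function $f_1(u)=\inf_v\{f(v)+|u-v|\}$ is $1$-Lipschitz, and $f-1\le f_1\le f$. The Gromov–Milman inequality [14] states that a $1$-Lipschitz function on a compact manifold with spectral gap $\lambda_1$ exceeds its mean by $s$ with probability $\lesssim e^{-cs\sqrt{\lambda_1}}$, where $c>0$ is absolute. Hence $P(f>7)\lesssim e^{-c\sqrt{\lambda_1}}$. Since $f\le1+\sqrt N$, the lemma follows with $c_2=49$. ∎

**Step 2: A stable average.** Let $K$ be an integer to be chosen below, and let $r_0=\sqrt N/100$. For $\mathbf u=(u_1,\dots,u_K)\in M^K$ define the weights
$$
w_j=\Big(1-\frac1{Kr_0}\sum_{l=1}^K|u_j-u_l|\Big)_+ .
$$
By the triangle inequality, points of positive weight are within $2r_0$ of each other. Choose any $v\in\mathbb T$ whose class is within $3r_0$ of all of them, and lift each such $u_j$ to a point $\tilde u_j\in\mathbb T$ within $3r_0$ of $v$. Put
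$$
\Theta(\mathbf u)=\frac1K\sum_{j:\,w_j>0}w_j\chi(\tilde u_j).
$$
Two choices of lifts differ by elements $g_j\in G$ with $|g_j-g_l|\le12r_0<\sqrt N/(2\pi)$. By (i) these elements are all equal. So $\Theta(\mathbf u)$ is well defined up to the action of $G$.

Suppose one entry of $\mathbf u$ moves by at most $2$. Its weight changes by at most $2/r_0$, and every other weight by at most $2/(Kr_0)$. Consider the entries that have positive weight before or after the move. Their old and new positions lie within $2r_0+6\le3r_0$ of a single point, so the same $v$ can be used in both cases. By (i), the lift of the entry that moved changes by at most $2$. For these representatives, $\Theta$ changes by at most
$$
\frac1K\Big(\frac{4\sqrt N}{r_0}+4\pi\Big)\le\frac{500}K . \tag{4}
$$

**Step 3: The datasets and the mechanism.** Let $m=\lceil\sqrt N\rceil$, and let $\Gamma$ be the image of $m^{-1}\mathbb Z^N$ in $M$. Every $u\in M$ is within $1/2$ of a point $[u]\in\Gamma$, which we choose measurably. The set $A=\{a\in\Gamma:|a|\le2\}$ generates $\Gamma$. By comparing volumes, a ball of radius $2$ contains at most $e^{O(N)}$ points of $m^{-1}\mathbb Z^N$. Hence $|A|\le qe^{O(N)}=e^{O(N)}$. List every element of $A$ twice, as $a_1,\dots,a_{2|A|}$.

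A *block* consists of $2|A|$ groups of $m-1$ bits, so it has $b=2|A|(m-1)$ bits. If group $i$ contains $x_i$ ones, the *value* of the block is $\sum_ix_ia_i\in\Gamma$. A dataset consists of $K=Nb^2$ blocks, with one bit per record. Thus $n=Kb$ and $\log n\lesssim N$.

Let $\mathbf u$ be the vector of block values. The mechanism releases
$$
\chi(g)\big(\Theta(\mathbf u)+Z/4\big),
$$
where $g$ is uniform on $G$ and $Z$ is standard normal in $\mathbb C^N=\mathbb R^{2N}$. This law does not depend on the representative of $\Theta(\mathbf u)$. Changing one bit moves one block value by at most $2$. By (4), the mechanism is $\mu_0$-GDP on $\{0,1\}^n$ with $\mu_0=2000/K$.

For $u\in\Gamma$ let $\nu_u$ be the following law on blocks. Choose $(x_i)$ uniformly from the elements of $\{0,\dots,m-1\}^{2|A|}$ with $\sum_ix_ia_i=u$, and write each $x_i$ in unary. Each $x_i$ is uniform, since adding $1$ to $x_i$ and subtracting $1$ from its duplicate, modulo $m$, preserves the value. Adding $1$ to $x_i$ modulo $m$ carries $\nu_u$ to $\nu_{u+a_i}$ and changes at most $2$ bits on average.

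Let $\theta$ be any summary of sensitivity at most $\Delta$. For $u\in M$, let $F(u)$ be the mean of $\theta_D$ when the $K$ blocks are independent with law $\nu_{[u]}$. If $|u-v|\le1$ then $[v]-[u]\in A$, so $\|F(u)-F(v)\|\le2K\Delta$. Subdividing a geodesic gives
$$
\|F(u)-F(v)\|\le2K\Delta\,(1+|u-v|)\qquad(u,v\in M). \tag{5}
$$
The Efron–Stein inequality, applied to the blocks, gives
$$
\mathrm E\|\theta_D-F(u)\|^2\le Kb^2\Delta^2/2 . \tag{6}
$$

**Step 4: A cheap scheme cannot locate $u$.** Let $u$ be uniform on $M$, and given $u$ let the blocks of $D$ be independent with law $\nu_{[u]}$. Let $H$ be the event that the output is within $\sqrt N/2$ of $\chi(\tilde u)$ for some lift $\tilde u$ of $u$. All block values equal $[u]$, and $\|Z\|/\sqrt{2N}\to1$ in probability. So the mechanism achieves $H$ with probability tending to one.

Suppose that a Gaussian scheme of cost $\mu^2$ reproduces the mechanism within $1/10$, and that
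$$
\zeta:=4K^2\mu^2\le\frac{c_3}{2c_2}\sqrt N . \tag{7}
$$
Let $F_t$ be the function associated in Step 3 with the summary $\theta^t$, and let $\bar F_t$ be its mean over $M$. Both depend on the seed and on the earlier releases. Consider three joint laws for $u$, $D$, the seed and the releases, which differ only in the mean of $Y_t$. That mean is $\theta^t_D$ under $P_1$, it is $F_t(u)$ under $P_2$, and it is $\bar F_t$ under $P_3$. We know that $P_1(H)\ge0.9-o(1)$.

Under $P_2$, the dataset is independent of the seed and the releases given $u$. By the chain rule and (6),
$$
\mathrm{KL}(P_2\|P_1)=\frac12\sum_t\mathrm E_2\|\theta^t_D-F_t(u)\|^2\le\frac{Kb^2\mu^2}4=\frac\zeta{16N}\to0 .
$$
Pinsker's inequality gives $P_2(H)\ge0.9-o(1)$.

Under $P_3$, the seed and the releases are independent of $u$. For a fixed output, the points $\chi(\tilde u)$ within $\sqrt N/2$ of it form a set of diameter at most $\sqrt N$. By (3) and translation invariance,
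$$
P_3(H)\le qe^{-N/8}\le2e^{-N/40}.
$$
Put $V=\sum_t\|F_t(u)-\bar F_t\|^2$ and $V_0=c_2\zeta+1$. By (5), Lemma A.3 applies to $F_t/(2K\Delta_t)$ conditionally on the past, and rounds with $\Delta_t=0$ contribute nothing. Summing over $t$ and using Markov's inequality gives
$$
P_3(V>V_0)\le\zeta e^{-c_3\sqrt N}.
$$

The $t$th term of $V$ is determined before $Y_t$ is drawn. Let $P_2'$ follow $P_2$ as long as the sum of these terms, including the current one, is at most $V_0$, and let it follow $P_3$ afterwards. The measures $P_2'$ and $P_2$ agree on subsets of $\{V\le V_0\}$. Under $P_3$,
$$
\frac{dP_2'}{dP_3}=\exp\Big\{\sum_t\langle v_t,Z_t\rangle-\frac12\sum_t\|v_t\|^2\Big\},
$$
where each $v_t$ is determined before round $t$ and $\sum_t\|v_t\|^2\le V_0$. The square of this density is at most $e^{V_0}$ times the corresponding density for the shifts $2v_t$, so its mean is at most $e^{V_0}$. By the Cauchy–Schwarz inequality,
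$$
P_2(H)\le P_2'\big(H\cup\{V>V_0\}\big)\le e^{V_0/2}\Big(2e^{-N/40}+\zeta e^{-c_3\sqrt N}\Big)^{1/2}.
$$
By (7) the right side tends to zero, which contradicts $P_2(H)\ge0.9-o(1)$.

Hence (7) fails for all large $N$. Every scheme that reproduces the mechanism within $1/10$ therefore has
$$
\mu^2\gtrsim\frac{\sqrt N}{K^2}\gtrsim\mu_0^2\sqrt{\log n}. \qquad∎
$$
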